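\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ur}{\varphi^{\mathsf T}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The virial expansion with many-body forces]{A sharp convergence threshold for the virial expansion with many-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Mayer and virial expansions of a classical continuum gas with many-body forces converge. Consider stable interactions in $\R^d$ that involve at most $k$ particles at a time and decay like $r^{-\alpha}$, $\alpha>d$, along the edges of a spanning tree. The expansions converge for all such interactions if and only if $\alpha\geq (k-1)d$. If $n$ particles in a unit cube cost an energy of order at least $n^p$, the threshold becomes $(k-1)d/p$. No hard core is needed, and the result covers the Lennard-Jones gas with Axilrod-Teller three-body forces. Below the threshold there are bounded, continuous, integrable, purely repulsive interactions whose virial series has radius of convergence zero, and we find the exact order of divergence. Thus the classical convergence theorem for pair potentials fails for three-body potentials. \\

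\noindent\emph{Keywords}: equilibrium statistical mechanics; cluster and virial expansions; many-body potentials; hypergraphs; divergent series.\\

\noindent\emph{Mathematics Subject Classification (2020)}: 82B05; 82B21; 05C65.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pressure of a dilute gas is usually written as a power series in the activity $z$ (the Mayer series) or in the density $\rho$ (the virial series). For pair potentials, convergence was settled in the 1960s by Groeneveld, Penrose, Ruelle, and Lebowitz and Penrose: it is enough that the potential is stable and that Mayer's $f$-function is integrable \cite{groeneveld,penrose63,ruelle,LP}. Later work has concentrated on the size of the domain of convergence, see for instance \cite{PY,NF,JKT}. Jansen's note \cite{jansen}, which prompted the present article, obtains several of the known criteria from a single recurrence relation for weighted graphs.

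All of these results concern pairwise additive forces. The forces between real atoms are not additive, and the three-body dispersion force of Axilrod and Teller \cite{AT} already enters the third virial coefficient. Many-body potentials also appear when one component of a mixture is integrated out \cite{JT}. For such interactions the basic question is whether the radius of convergence is positive at all.

On a lattice, a summability condition suffices \cite{GM}. In the continuum, Kirkwood-Salsburg equations for many-body potentials go back to Greenberg \cite{greenberg} and Moraal \cite{moraal}, but their kernels are hard to control when the range is infinite. The two results closest to ours are due to Rebenko and Shchepan'uk \cite{RS}, who assume that the many-body potentials decay exponentially, and to Procacci and Scoppola \cite{PS}, who allow slower decay but assume a hard core. Neither assumption holds for the Lennard-Jones gas with Axilrod-Teller forces. To our knowledge it has remained open whether stability and integrable decay imply convergence, as they do for pair potentials.

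We show that they do not, and we find the decay that is needed (Theorem~\ref{thm:threshold}). The threshold has a simple heuristic explanation. Put $s$ particles in a unit cube. Through a $k$-body potential they create a field of order $s^{k-1}r^{-\alpha}$ at distance $r$, which expels the other particles from a volume $s^{(k-1)d/\alpha}$. If the energy of the $s$ particles is $s^p$, such configurations contribute roughly
\[
 \sum_s \frac{z^s}{s!}\exp\bigl(-s^p-z\,s^{(k-1)d/\alpha}\bigr)
\]
to the pressure. When $(k-1)d/\alpha>p$, this sum diverges for every $z<0$. The reasoning resembles Dyson's argument in quantum electrodynamics \cite{dyson}. A related mechanism underlies Zhang's finite hypergraphs whose independence polynomial has a zero unexpectedly close to the origin \cite{zhang}.

The convergence proof uses a cell expansion in the tradition of Glimm, Jaffe and Spencer \cite{GJS} and of Brydges and Federbush \cite{BF}, as does \cite{RS}. The new point is a branching estimate that loses nothing in the exponent and includes the borderline case. The divergence proof has to rule out cancellations in the infinite-volume coefficients, which have no definite sign. We extrapolate a hypothetical bound on the coefficients to complex coupling constants, convert it into a bound on the moments of a positive random variable, and contradict that bound with a single rare event. The use of potential theory to prove generic divergence is borrowed from dynamical systems \cite{PM}.

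Section~\ref{sec:main} states the results. Section~\ref{sec:tree} contains a tree inequality for connected hypergraphs, from which convergence is deduced in Section~\ref{sec:conv}. Section~\ref{sec:AT} treats the Axilrod-Teller force. Divergence is proven in Section~\ref{sec:div}. Three standard facts are collected in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

Let $d\geq1$ and $k\geq 2$. An \emph{interaction of order $k$} is a measurable, translationally invariant function $V$ on the finite subsets of $\R^d$, with values in $\R\cup\{\infty\}$, that vanishes unless $2\leq\#Y\leq k$. The inverse temperature is absorbed in $V$. The energy of a finite configuration $X$ and the partition function are
\[
 H(X)=\sum_{Y\subset X}V(Y),\qquad \Xi_\Lambda(z)=\int_{X\subset\Lambda}z^{\#X}\e^{-H(X)}\,\dd X,
\]
where $\int\dd X$ stands for $\sum_{n\ge0}\frac1{n!}\int\dd x_1\cdots\dd x_n$. The Ursell function $\ur$ is defined by
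\[
 \e^{-H(X)}=\sum_{\{X_1,\ldots,X_m\}}\ur(X_1)\cdots\ur(X_m),
\]
with summation over the set partitions of $X$. Equivalently, $\ur(X)$ is the sum of $\prod_{Y\in G}(\e^{-V(Y)}-1)$ over connected hypergraphs $G$ with vertex set $X$. The \emph{Mayer coefficients} $b_n$ and the \emph{virial coefficients} $B_n$ are given by
\begin{equation}\label{eq:coeff}
 b_n=\frac1{n!}\int\ur(\{0,x_2,\ldots,x_n\})\,\dd x_2\cdots\dd x_n,\qquad
 \sum_{n\geq1}b_nz^n=\sum_{n\geq1}B_n\rho(z)^n,
\end{equation}
where $\rho(z)=\sum_n nb_nz^n$ and the second identity is one of formal power series.

We measure decay along spanning trees. For a finite set $Y\subset\R^d$, let
\[
 \tau_\alpha(Y):=\max_T\prod_{\{x,y\}\in T}(1+|x-y|)^{-\alpha},
\]
where $T$ ranges over trees with vertex set $Y$. This function is integrable with one point fixed precisely when $\alpha>d$, which we assume throughout. We say that $V$ has \emph{decay exponent $\alpha$} if
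\begin{equation}\label{eq:decay0}
 |V(Y)|\leq C_0\,\tau_\alpha(Y)\qquad\text{whenever }\diam Y>1.
\end{equation}
The number $1$ is only a choice of the unit of length. For $i\in\Z^d$, let $n_i(X)$ be the number of points of $X$ in the \emph{cell} $\Delta_i=i+[0,1)^d$. We call $V$ \emph{$p$-stable} if, for some $c_0,C_0>0$ and all $X$,
\begin{equation}\label{eq:stab0}
 H(X)\geq c_0\sum_i n_i(X)^p-C_0\#X.
\end{equation}
Thus $p=1$ is ordinary stability and $p=2$ is Ruelle's superstability. A stable interaction with a hard core is $p$-stable for every $p$.

\begin{theorem}\label{thm:threshold}
Let $k\geq2$ and $p\geq1$ be integers and let $\alpha>d$. The virial series has a positive radius of convergence for every $p$-stable interaction of order $k$ with decay exponent $\alpha$ if and only if
\begin{equation}\label{eq:threshold}
 p\,\alpha\geq(k-1)\,d.
\end{equation}
The same holds for the Mayer series.
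\end{theorem}

For pair potentials, \eqref{eq:threshold} is automatic. For stable three-body interactions it reads $\alpha\geq2d$. For superstable interactions, $\alpha>d$ is enough when $k=3$, but $\alpha\geq 3d/2$ is needed when $k=4$. Exponential decay and hard cores correspond to arbitrarily large $\alpha$ and $p$, respectively.

Theorem~\ref{thm:threshold} follows from the more precise Theorems~\ref{thm:conv} and~\ref{thm:div}. The first of these also allows a many-body term to be singular when two of its particles are close while the others are far away. Fix $\gamma\geq0$ and set
\[
 q(x;X):=\max\bigl\{1,\dist(x,X\setminus\{x\})^{-\gamma}\bigr\},\qquad q_i(X):=\sum_{x\in X\cap\Delta_i}q(x;X).
\]
We replace \eqref{eq:decay0} and \eqref{eq:stab0}, which are the case $\gamma=0$, by
\begin{align}
 |V(Y)|&\leq C_0\,\tau_\alpha(Y)\prod_{y\in Y}q(y;Y)\qquad(\diam Y>1),\label{eq:decay}\\
 H(X)&\geq c_0\sum_iq_i(X)^p-C_0\#X.\label{eq:stab}
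\end{align}

\begin{theorem}\label{thm:conv}
Let $V$ be an interaction of order $k$ that satisfies \eqref{eq:decay} and \eqref{eq:stab} for some real $\gamma\geq0$, $p\geq1$ and $\alpha>d$ with $p\alpha\geq(k-1)d$. Then there is $r>0$ such that
\begin{equation}\label{eq:abs}
 \sum_{n\geq1}\frac{r^n}{n!}\int\bigl|\ur(\{0,x_2,\ldots,x_n\})\bigr|\,\dd x_2\cdots\dd x_n\leq1.
\end{equation}
For $|z|\leq r$ we have $\Xi_\Lambda(z)\neq0$ for all bounded $\Lambda$, and $|\Lambda|^{-1}\log\Xi_\Lambda(z)\to\sum_nb_nz^n$ along growing cubes. The virial series has a positive radius of convergence and equals the pressure at small densities.
\end{theorem}

\begin{cor}\label{cor:AT}
Let $d=3$, $a>0$ and $a',a''\in\R$. The conclusions of Theorem~\ref{thm:conv} hold for the Lennard-Jones pair potential $a|x-y|^{-12}-a'|x-y|^{-6}$ together with the Axilrod-Teller potential
\[
 V(\{x_1,x_2,x_3\})=a''\,\frac{1+3\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3}{|x_1-x_2|^3\,|x_1-x_3|^3\,|x_2-x_3|^3},
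\]
where $\vartheta_1,\vartheta_2,\vartheta_3$ are the angles of the triangle.
\end{cor}

The corollary holds at every temperature and needs no short-distance cutoff. We have not tried to optimize $r$.

Now let $p\geq1$ be an integer and suppose that \eqref{eq:threshold} fails, that is,
\[
 \kappa:=\frac{(k-1)d}{p\,\alpha}>1.
\]
This forces $p<k-1$. If $p=1$, set $V^0=0$. If $p\geq2$, let $V^0$ be any bounded, non-negative, $p$-stable $p$-body potential of finite range; an example is a continuous, compactly supported function of the diameter that is non-negative and equals $1$ on $[0,\sqrt d]$.

Let $\mathcal V$ be the set of non-negative $k$-body potentials $V$ that are continuous on $(\R^d)^k$, invariant under Euclidean motions, and such that $V(Y)/\tau_\alpha(Y)\to0$ as $\diam Y\to0$ and as $\diam Y\to\infty$. It is a complete metric space for the distance $\sup|V-V'|/\tau_\alpha$. For every $V\in\mathcal V$, the interaction $V^0+V$ is $p$-stable and has decay exponent $\alpha$.

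\begin{theorem}\label{thm:div}
Assume $\kappa>1$ and consider the interactions $V^0+V$, $V\in\mathcal V$.
\begin{enumerate}
\item[(a)] For every $V\in\mathcal V$, the integrals in \eqref{eq:coeff} converge absolutely. The pressure $P(z)=\lim|\Lambda|^{-1}\log\Xi_\Lambda(z)$ exists for $z>0$, and the Mayer series is its asymptotic expansion as $z\downarrow0$. Moreover
\begin{equation}\label{eq:order}
 \limsup_{n\to\infty}\frac{\log|b_n|}{n\log n}\leq\kappa-1,\qquad\limsup_{n\to\infty}\frac{\log|B_n|}{n\log n}\leq\kappa-1.
\end{equation}
\item[(b)] For every $V$ in a dense $G_\delta$ subset of $\mathcal V$, both inequalities in \eqref{eq:order} are equalities. In particular both series have radius of convergence zero, and $P$ has no analytic extension to a neighborhood of $z=0$.
\end{enumerate}
\end{theorem}

For example, in $\R^3$ with $k=3$, $p=1$ and $\alpha=4$, we obtain repulsive gases with $|B_n|=n!^{1/2+o(1)}$ along a subsequence. The requirement that $V$ vanishes when all $k$ points coincide cannot be dropped: a continuous $V\geq 0$ that is positive there is $k$-stable, so Theorem~\ref{thm:conv} applies to it. Part (b) is proven by a category argument and does not decide whether the series diverges for an individually prescribed potential.

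In the proofs, $c$ and $C$ are positive constants that may change from line to line.

\section{A tree inequality for connected hypergraphs}\label{sec:tree}

Let $\mathcal I$ be a finite set with a root $o$. Let $\mathcal E$ be a finite set of hyperedges $e$, each with a support $\bar e\subset\mathcal I$ of at least two elements. Different hyperedges may have the same support. Given real numbers $E_a$ and $U_e$, define $E$ and $\Phi$ on subsets of $\mathcal I$ by
\[
 E(I)=\sum_{a\in I}E_a+\sum_{\bar e\subset I}U_e,\qquad\e^{-E(I)}=\sum_{\{I_1,\ldots,I_m\}}\Phi(I_1)\cdots\Phi(I_m).
\]
We say that $e$ \emph{crosses} $I$ if $\bar e$ meets both $I$ and its complement. For a sequence $(e_1,\ldots,e_m)$ set $I_0=\{o\}$ and $I_l=I_{l-1}\cup\bar e_l$. The sequence \emph{spans} $I$ if each $e_l$ crosses $I_{l-1}$ and $I_m=I$. Let $\mathfrak T$ be the collection of unordered sets $\{e_1,\ldots,e_m\}$ that come from sequences spanning $\mathcal I$.

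\begin{prop}\label{prop:tree}
Suppose that $E(I)\geq\sum_{a\in I}h_a$ for all $I\subset\mathcal I$. Then
\begin{equation}\label{eq:tree}
 |\Phi(\mathcal I)|\leq\exp\Bigl(-\sum_{a\in\mathcal I}h_a\Bigr)\sum_{\mathcal T\in\mathfrak T}\prod_{e\in\mathcal T}|U_e|^\theta
\end{equation}
with $\theta=1$. If all $U_e$ are non-negative, then \eqref{eq:tree} holds for every $\theta\in(0,1]$.
\end{prop}

For graphs, the first statement is due to Brydges, Federbush and Battle \cite{BF,BaF}, and the second follows from Penrose's tree-graph inequality \cite{penrose67}. We adapt their proofs.

\begin{proof}
For $u\in[0,1]^{\mathcal E}$, define $E_u$ like $E$ with $U_e$ replaced by $u_eU_e$. Given $I$ and $t\in[0,1]$, let $u(t)$ arise from $u$ by multiplying the weight of each hyperedge that crosses $I$ by $t$. For all $I'\subset \mathcal I$,
\[
 E_{u(t)}(I')=tE_u(I')+(1-t)\bigl(E_u(I'\cap I)+E_u(I'\setminus I)\bigr),
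\]
so this operation preserves the lower bound by $\sum h_a$. Furthermore
\[
 \e^{-E_u(\mathcal I)}=\e^{-E_u(I)}\e^{-E_u(\mathcal I\setminus I)}-\sum_{e\text{ crosses }I}u_eU_e\int_0^1\e^{-E_{u(t)}(\mathcal I)}\,\dd t.
\]
Start from $u\equiv1$ and $I=\{o\}$. In the term indexed by $e$, apply the identity again with $u(t)$ and $I\cup\bar e$, and continue in this way. Hyperedges that lie outside the current set have never been modified. Hence
\begin{equation}\label{eq:rec}
 \e^{-E(\mathcal I)}=\sum_{I\ni o}K(I)\,\e^{-E(\mathcal I\setminus I)},
\end{equation}
where
\[
 K(I)=\sum_{(e_1,\ldots,e_m)\text{ spans }I}\ \prod_{l=1}^m(-U_{e_l})\int_{[0,1]^m}\prod_{l=1}^mt_l^{c_l-1}\ \e^{-E_{u(t_1,\ldots,t_m)}(I)}\,\dd t_1\cdots\dd t_m
\]
and $c_l$ is the number of elements of $\{e_1,\ldots,e_m\}$ that cross $I_{l-1}$. The quantity $K(I)$ involves only hyperedges inside $I$, so \eqref{eq:rec} holds for every subset of $\mathcal I$ containing $o$. This recurrence relation characterizes $\Phi$. Thus $K(\mathcal I)=\Phi(\mathcal I)$.

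The integral is at most $\exp(-\sum h_a)\prod_lc_l^{-1}$. Fix $\mathcal T\in\mathfrak T$, and grow a set from $\{o\}$ by repeatedly adding the support of a uniformly chosen crossing element of $\mathcal T$. A given spanning order of $\mathcal T$ is produced with probability $\prod_lc_l^{-1}$. These probabilities add up to at most $1$, which proves \eqref{eq:tree} for $\theta=1$.

Now suppose $U_e\geq0$ and put $f_e=\e^{-U_e}-1$, so that $0\leq1+f_e\leq1$ and $|f_e|\leq U_e^\theta$. We have $\Phi(\mathcal I)=\exp(-\sum E_a)\sum_G\prod_{e\in G}f_e$, where $G\subset\mathcal E$ ranges over the sets that connect $\mathcal I$. Order $\mathcal E$. Given $G$, grow a set from $\{o\}$, always using the smallest crossing element of $G$. This selects a set $\mathcal T\in\mathfrak T$, in an order $(e_1,\ldots,e_m)$ that is determined by $\mathcal T$.

The sets $G$ with this outcome are exactly those that contain $\mathcal T$ and contain no hyperedge that, for some $l$, crosses $I_{l-1}$ and precedes $e_l$. Summing over the remaining hyperedges gives a product of factors $1+f_e$. Since $E_a\geq h_a$, the bound follows.
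\end{proof}

\section{Inductive proof of convergence}\label{sec:conv}

In this section $V$ satisfies \eqref{eq:decay} and \eqref{eq:stab}. Condition \eqref{eq:threshold} is used only at the end. We start with a property of $\tau_\alpha$.

\begin{lemma}\label{lem:tau}
If $\alpha>d$, then for every non-empty $S'\subset\Z^d$ with $\#S'\leq k$,
\[
 \sum_{S'\subset S\subset\Z^d,\ \#S\leq k}\tau_\alpha(S)\leq C\,\tau_\alpha(S').
\]
\end{lemma}

\begin{proof}
By iteration it suffices to add one point $j$. In an optimal tree on $S'\cup\{j\}$, let $i$ be the neighbor of $j$ closest to $j$. Replace every other edge $\{j,i'\}$ by $\{i,i'\}$, which is at most twice as long. This gives $\tau_\alpha(S'\cup\{j\})\leq2^{\alpha k}\tau_\alpha(S')\sum_{i\in S'}(1+|i-j|)^{-\alpha}$. Now sum over $j$.
\end{proof}

Let $A(X)\subset\Z^d$ be the set of cells occupied by $X$. Two cells \emph{touch} if $\|i-j\|_\infty\leq1$. The connected components of $A(X)$ for this relation split $X$ into parts that we call \emph{clumps}. Points in different clumps are at distance greater than $1$. In particular, $q(x;X)$ depends only on the clump of $x$.

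We apply Section~\ref{sec:tree} with $\mathcal I$ the set of clumps and $E_a=H(a)$. The hyperedges are the sets $S\subset A(X)$ with $\#S\leq k$ that meet at least two clumps. The support of $S$ consists of the clumps it meets, and
\[
 U_S=\sum_{Y\subset X,\ A(Y)=S}V(Y).
\]
Write $\Phi(X)$ for the resulting $\Phi(\mathcal I)$, with $\Phi(X)=0$ if a clump has infinite energy. Then $\e^{-H(X)}$ is the sum of $\prod_l\Phi(X_l)$ over those partitions of $X$ for which no two of the sets $A(X_l)$ touch. Expanding this constraint into graphs and collecting connected components, we get
\begin{equation}\label{eq:ursell}
 \ur(X)=\sum_{\{X_1,\ldots,X_m\}}\phi^{\mathsf T}\bigl(A(X_1),\ldots,A(X_m)\bigr)\prod_{l=1}^m\Phi(X_l).
\end{equation}
Here the sum is over all partitions of $X$, and $\phi^{\mathsf T}$ is the Ursell function of the polymer gas in Appendix~\ref{app}.

A \emph{pedigree} $\mathcal F$ on a finite set $A\subset\Z^d$ with root $o\in A$ is a partition of $A\setminus\{o\}$ into \emph{litters} $J$ of at most $k-1$ cells, together with a \emph{parent} $i\in A$ for each litter. We require that passing repeatedly to the parent leads from every cell to $o$.

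\begin{lemma}\label{lem:pedigree}
Let $m_i=\lceil q_i(X)\rceil$. There are $c_1,C_1>0$ such that, for every $X$ and every $o\in A(X)$,
\begin{equation}\label{eq:pedigree}
 |\Phi(X)|\leq\e^{C_1\#X}\prod_{i\in A(X)}\e^{-c_1m_i^p}\ \sum_{\mathcal F}\prod_{(i,J)\in\mathcal F}g(m_i,J-i).
\end{equation}
The sum is over pedigrees on $A(X)$ with root $o$, and
\begin{equation}\label{eq:g}
 g(m,J)=C\bigl(m^{k-\#J}\,\tau_\alpha(J\cup\{0\})\bigr)^\theta
\end{equation}
with $\theta=1$. If $V\geq0$, any $\theta\in(d/\alpha,1]$ may be used.
\end{lemma}

\begin{proof}
By \eqref{eq:stab}, Proposition~\ref{prop:tree} applies with $h_a=\sum_{i\in A(a)}(c_0q_i^p-C_0n_i)$. Take the clump that meets the cell $o$ as the root. For each $\mathcal T\in\mathfrak T$ fix a spanning order $(S_1,S_2,\ldots)$. Let $J_l$ be the set of cells of $S_l$ that belong to clumps not reached before step $l$. Both $J_l$ and $S_l\setminus J_l$ are non-empty. Let $i_l$ maximize $q_i$ over $S_l\setminus J_l$.

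A tree on $Y$ projects to a connected graph on $A(Y)$, so $\tau_\alpha(Y)\leq C\tau_\alpha(A(Y))$. A set $Y$ that contributes to $U_{S_l}$ has diameter greater than $1$ and has at most $k-\#J_l$ points in the cells of $S_l\setminus J_l$. Since $q(y;Y)\leq q(y;X)$, condition \eqref{eq:decay} gives
\[
 |U_{S_l}|\leq C\,\tau_\alpha(S_l)\,q_{i_l}^{\,k-\#J_l}\prod_{j\in J_l}q_j^k.
\]
The sets $J_l$ are disjoint. Hence the last product is absorbed by $q_j^k\e^{-c_0q_j^p}\leq C\e^{-c_1m_j^p}$.

Declare $J_l$ a litter with parent $i_l$. When a clump is reached, attach its remaining cells one at a time, each as a one-element litter of a touching cell that is already attached. Do the same for the root clump, starting from $o$. The result is a pedigree.

We can recover $\mathcal T$ from the pedigree if we record, for each litter $(i,J)$, either the set $S_l\supset J\cup\{i\}$ or the fact that it was attached to a touching cell. The sum over the first kind of record is bounded by Lemma~\ref{lem:tau}, applied to $\tau_\alpha^\theta=\tau_{\theta\alpha}$. The second kind has weight $1\leq C\tau_\alpha(J\cup\{i\})^\theta$.
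\end{proof}

In the next lemma, $J$ ranges over the subsets of $\Z^d\setminus\{0\}$ with $1\leq\#J\leq k-1$.

\begin{lemma}\label{lem:sum}
Let $\bar\Phi\geq0$ satisfy the bound \eqref{eq:pedigree} for some $c_1,C_1>0$ and some function $g\geq0$. Suppose there is $\mu\in(0,3^{-d}]$ such that
\begin{equation}\label{eq:suff}
 \sum_J\log\bigl(1+\mu\,g(m,J)\bigr)\leq\tfrac12c_1m^p\qquad(m\in\N).
\end{equation}
Define $\bar\varphi$ by the right-hand side of \eqref{eq:ursell}, with $|\phi^{\mathsf T}|$ and $\bar\Phi$ in place of $\phi^{\mathsf T}$ and $\Phi$. Then for some $r>0$,
\[
 \int\ind\{0\in A(X)\}\,r^{\#X}\bar\varphi(X)\,\dd X\leq1.
\]
\end{lemma}

\begin{proof}
Let $\zeta(A)=\int\ind\{A(X)=A\}\,r^{\#X}\bar\Phi(X)\,\dd X$. The integral in the statement is the sum of the absolute cluster terms at the cell $0$ for the polymer weights $\zeta$. By Lemma~\ref{lem:KP} it suffices to prove $\sum_{A\ni o}\zeta(A)\e^{\#A}\leq\mu$ for every $o$.

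Bound \eqref{eq:pedigree} by its sum over all $(m_i)\in\N^A$, and integrate over $X$. With $\delta=\e\,(\exp(r\e^{C_1})-1)$ we find
\[
 \zeta(A)\e^{\#A}\leq\sum_{(m_i)}\ \prod_{i\in A}\delta\,\e^{-c_1m_i^p}\ \sum_{\mathcal F}\prod_{(i,J)\in\mathcal F}g(m_i,J-i).
\]
Let $T_\ell$ be the sum of the right-hand side over $A\ni o$, restricted to pedigrees with fewer than $\ell$ generations below the root. Then $T_0=0$, and $T_\ell$ does not depend on $o$.

A pedigree is determined by the litters of the root, which are distinct sets, and by the pedigree of descendants of each cell in these litters. Dropping all other disjointness constraints gives
\[
 T_{\ell+1}\leq\delta\sum_{m\geq1}\e^{-c_1m^p}\prod_J\bigl(1+g(m,J)\,T_\ell^{\#J}\bigr).
\]
If $T_\ell\leq\mu$, then \eqref{eq:suff} yields $T_{\ell+1}\leq\delta\sum_m\e^{-c_1m^p/2}$, which is at most $\mu$ when $r$ is small. By induction, $T_\ell\leq\mu$ for all $\ell$.
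\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We check \eqref{eq:suff} for the function \eqref{eq:g} with $\theta=1$. By scaling, the one-element litters contribute at most
\[
 C\int_{\R^d}\log\bigl(1+C\mu\,m^{k-1}|x|^{-\alpha}\bigr)\,\dd x=C'(\mu\,m^{k-1})^{d/\alpha}.
\]
For the other litters choose $\beta\in(d/\alpha,1]$ with $(k-2)\beta\leq(k-1)d/\alpha$. By $\log(1+x)\leq x^\beta/\beta$ and Lemma~\ref{lem:tau}, they contribute at most $C(\mu\,m^{k-2})^\beta$. The total is at most
\[
 C\mu^{d/\alpha}m^{(k-1)d/\alpha}\leq C\mu^{d/\alpha}m^p,
\]
so \eqref{eq:suff} holds for small $\mu$. Lemma~\ref{lem:sum} with $\bar\Phi=|\Phi|$ and the translation invariance of $\ur$ give \eqref{eq:abs}.

Consequently the formal identity $\Xi_\Lambda(z)=\exp\int_{\varnothing\neq X\subset\Lambda}z^{\#X}\ur(X)\,\dd X$ is an identity of absolutely convergent series for $|z|\leq r$. The thermodynamic limit follows by dominated convergence, uniformly in $z$. Hence the finite-volume densities converge to $\rho(z)$ for $|z|<r$. Since $\rho'(0)=1$, the inverse function theorem gives the statement on the virial series.
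\end{proof}

\section{Application to the Axilrod-Teller force}\label{sec:AT}

\begin{proof}[Proof of Corollary~\ref{cor:AT}]
We verify the hypotheses of Theorem~\ref{thm:conv} with $\alpha=\gamma=9/2$ and $p=2$. Notice that $p\alpha=9\geq6=(k-1)d$.

If a triangle $Y$ has sides $r_1\leq r_2\leq r_3$, then $r_3^2\geq r_1r_2$ and therefore
\begin{equation}\label{eq:ATbound}
 |V(Y)|\leq4|a''|\,(r_1r_2)^{-9/2}.
\end{equation}
The two short sides form a spanning tree. If such a side has length $\ell$ and leaf $y$, then $\ell^{-9/2}\leq C(1+\ell)^{-9/2}q(y;Y)$. This proves \eqref{eq:decay} for triples; for pairs it is clear.

For \eqref{eq:stab}, let $n=\#X$ and $D=\sum_{x\in X}\dist(x,X\setminus\{x\})^{-12}$. Suppose a cube $Q$ of side $\ell$ contains $m\geq2$ points, and let $d_x$ be the distance from $x$ to the nearest other point in $Q$. The balls of radii $d_x/2$ around the points are disjoint, so $\sum d_x^3\leq C\ell^3$. Jensen's inequality gives
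\begin{equation}\label{eq:pack}
 \sum_{x\in X\cap Q}\dist(x,X\setminus\{x\})^{-12}\geq c\,m^5\ell^{-12}.
\end{equation}

For $\ell\in2^\Z$, let $\nu_\ell(x)$ be the number of other points within distance $\ell$ of $x$. Consider those cubes $Q=\ell(j+[-1,2)^3)$, $j\in\Z^3$, that contain $m_Q\geq2$ points. They have bounded overlap, so $\sum m_Q\leq Cn$ and, by \eqref{eq:pack}, $\sum m_Q^5\leq C\ell^{12}D$. With the Cauchy-Schwarz inequality we obtain
\[
 \sum_x\nu_\ell(x)^2\leq\sum_Qm_Q^3\leq C\min\bigl\{\ell^{12}D,\ (\ell^{12}Dn)^{1/2}\bigr\}.
\]
By \eqref{eq:ATbound} and Minkowski's inequality, the three-body energy is bounded in absolute value by
\[
 C\sum_x\Bigl(\sum_\ell\ell^{-9/2}\nu_\ell(x)\Bigr)^2\leq C\Bigl(\sum_\ell\min\bigl\{\ell^{3/2}D^{1/2},\ \ell^{-3/2}(Dn)^{1/4}\bigr\}\Bigr)^2\leq CD^{3/4}n^{1/4}.
\]
The pair potential $\frac a2|x|^{-12}-a'|x|^{-6}$ is stable \cite[Section 3.2]{ruelle}, and the other half of the repulsion contributes at least $aD/4$. Thus $H(X)\geq cD-Cn$.

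Finally, the Cauchy-Schwarz and Young inequalities and \eqref{eq:pack} give
\[
 \sum_iq_i^2\leq\sum_i\sum_{x\in X\cap\Delta_i}n_i\,q(x;X)^2\leq\sum_in_i^5+\sum_xq(x;X)^{8/3}\leq C(D+n).
\]
This proves \eqref{eq:stab}.
\end{proof}

\section{Divergence below the threshold}\label{sec:div}

We now work in the setting of Theorem~\ref{thm:div}. In particular $\gamma=0$.

\begin{proof}[Proof of Theorem~\ref{thm:div}(a)]
The weight of a connected hypergraph on an $n$-point set $X$ is at most $C_n\tau_\alpha(X)$ in absolute value, locally uniformly in $V\in\mathcal V$. Hence the integral defining $b_n$ converges absolutely, and $b_n$ is continuous on $\mathcal V$.

Since the interaction is non-negative, $\log\Xi_\Lambda(z)$ is subadditive in $\Lambda$, so $P(z)$ exists. Fix $m\geq k$ and add the $m$-body potential $\ind\{\diam Y\leq\sqrt d\}$, with energy $H'$. The new interaction has order $m$ and is $m$-stable, so Theorem~\ref{thm:conv} applies to it. Its first $m-1$ Mayer coefficients are unchanged. The $m$-point correlation function of the original gas is at most $z^m$. By Jensen's inequality, the new partition function satisfies
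\[
 0\leq\log\Xi_\Lambda(z)-\log\Xi'_\Lambda(z)\leq\mathsf E[H']\leq Cz^m|\Lambda|.
\]
Therefore $P(z)=\sum_{n<m}b_nz^n+O(z^m)$.

For \eqref{eq:order}, use Lemma~\ref{lem:pedigree} with $\theta\in(d/\alpha,1]$ and set $\sigma=(k-1)\theta/p-1>0$. Then $g(m,J)\leq m^{p\sigma}\tilde g(m,J)$ with $\tilde g(m,J)=Cm^p\tau_{\theta\alpha}(J\cup\{0\})$. For a cell that is the parent of $l\geq1$ litters, we bound
\[
 m^{p\sigma l}\,\e^{-c_1m^p/2}\leq(Cl)^{\sigma l}\leq(C\#X)^{\sigma l}.
\]
There are at most $\#X$ litters in all. Thus $\bar\Phi(X)=(\#X)^{-\sigma\#X}|\Phi(X)|$ satisfies \eqref{eq:pedigree} with $\tilde g$, with $c_1/2$, and with a larger $C_1$. Condition \eqref{eq:suff} holds for small $\mu$ because $\sum_J\tilde g(m,J)\leq Cm^p$.

Lemma~\ref{lem:sum} and \eqref{eq:ursell} now give $|b_n|\leq r^{-n}n^{\sigma n}$, and Lemma~\ref{lem:inv} gives a bound of the same form for $B_n$. As $\theta\downarrow d/\alpha$ we have $\sigma\downarrow\kappa-1$.
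\end{proof}

For the lower bound, consider the closed sets
\[
 \mathcal V_{\sigma,M}:=\bigl\{V\in\mathcal V:\ |b_n(V^0+V)|\leq(Mn^\sigma)^n\text{ for all }n\bigr\}.
\]

\begin{prop}\label{prop:nowhere}
If $0\leq\sigma<\kappa-1$ and $M\geq1$, then $\mathcal V_{\sigma,M}$ has empty interior.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:div}(b)]
Take the union of the sets $\mathcal V_{\sigma,M}$ over rational $\sigma\in[0,\kappa-1)$ and $M\in\N$. By Baire's theorem, its complement is a dense $G_\delta$ set. On that set the first inequality in \eqref{eq:order} is an equality, and by Lemma~\ref{lem:inv} so is the second.
\end{proof}

The rest of the section proves the proposition. Suppose that $\mathcal V_{\sigma,M}$ has an interior point $V^1$. By density we may assume that $V^1(Y)$ vanishes unless $\diam Y$ lies in a compact subset of $(0,\infty)$. Set
\[
 \varepsilon=\frac{\kappa-1-\sigma}3,\qquad a_0=d+\kappa+1,\qquad a_1=k(a_0+2),\qquad n_0=\lceil2a_0/\varepsilon\rceil.
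\]
With $\omega_K$ as in Lemma~\ref{lem:two}, fix an integer $K\geq2$ such that
\begin{equation}\label{eq:K}
 a_0\,\omega_K<\varepsilon,\qquad K\varepsilon>a_1.
\end{equation}
Let $N$ be a large integer. All statements below are for sufficiently large $N$, and the constants $c,C$ do not depend on $N$. Define
\[
 \lambda=N^{1/p},\qquad R=\lambda^{(k-1)/\alpha},\qquad\eta=N^{-a_0(n_0+2)},\qquad z_0=N^{-\sigma-2\varepsilon},
\]
and note that $R^d=N^\kappa$.

Choose continuous functions $\chi,\tilde\chi:[0,\infty)\to[0,1]$. Let $\chi$ equal $1$ on $[2,3]$ and vanish outside $[1,4]$. Let $\tilde\chi$ equal $1$ on $[1,8]$ and vanish outside $[\frac12,9]$. For $\#Y=k$ put
\begin{align*}
 W(Y)&=\frac{\lambda^{1-k}}{\log N}\ \chi\Bigl(\frac{\diam Y}R\Bigr)\sum_{y\in Y}\chi\Bigl(\frac{\diam(Y\setminus\{y\})}\eta\Bigr),\\
 V^2(Y)&=\lambda^{p-k}\ \tilde\chi\Bigl(\frac{\diam Y}\eta\Bigr).
\end{align*}
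The potential $W$ couples a very tight group of $k-1$ particles to one distant particle. The role of $V^2$ is to keep the energy bounded below when $W$ is multiplied by a complex number.

On the support of $W$ we have $\tau_\alpha\geq cR^{-\alpha}=c\lambda^{1-k}$. Hence $W$ and $V^2$ tend to $0$ in $\mathcal V$ as $N\to\infty$. Let $V^*=V^0+V^1+V^2$. It is non-negative and vanishes on sets of diameter at least $R_0$, for some $R_0\geq 1$ independent of $N$. Write $H^*$ and $H^W$ for the energies of $V^*$ and $W$, and $b_n(t)$ for the Mayer coefficients of $V^*+tW$. These are entire functions of $t$, and our assumption gives
\begin{equation}\label{eq:real}
 |b_n(t)|\leq(Mn^\sigma)^n\qquad(0\leq t\leq1,\ n\in\N).
\end{equation}

The first two lemmas extend \eqref{eq:real} to complex $t$.

\begin{lemma}\label{lem:cstab}
If $\#X\leq KN$, then $KH^W(X)\leq H^*(X)+\#X$.
\end{lemma}

\begin{proof}
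Call a $(k-1)$-subset of $X$ \emph{tight} if its diameter lies in $[\eta,4\eta]$. Let $\nu(x)$ be the number of points of $X$ within distance $4\eta$ of $x$, including $x$.

A tight set that contains a point with $\nu(x)>2\lambda$ extends in at least $\lambda$ ways to a $k$-subset with diameter in $[\eta,8\eta]$. Each $k$-subset arises at most $k$ times and contributes at least $\lambda^{p-k}$ to $H^*$. So there are at most $k\lambda^{k-1-p}H^*(X)$ tight sets of this kind.

The number of remaining tight sets is at most
\[
 \sum_{x:\,\nu(x)\leq2\lambda}\nu(x)^{k-2}\leq(2\lambda)^{k-1-p}\sum_x\nu(x)^{p-1}\leq C\lambda^{k-1-p}\sum_in_i(X)^p.
\]
Since $V^0$ is $p$-stable, the last sum is at most $C(H^*(X)+\#X)$. Using $\lambda^p=N$, we conclude that
\[
 H^W(X)\leq\frac{\lambda^{1-k}}{\log N}\cdot KN\cdot C\lambda^{k-1-p}\bigl(H^*(X)+\#X\bigr)=\frac{CK}{\log N}\bigl(H^*(X)+\#X\bigr).\qedhere
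\]
\end{proof}

\begin{lemma}\label{lem:complex}
For all complex $t$ with $|t|\leq1$,
\[
 N^{a_0}\sum_{n\leq KN}|b_n(t)-b_n(0)|\,(2z_0)^n\leq1.
\]
\end{lemma}

\begin{proof}
Let $n=\#X\leq KN$ and $|t|\leq K$, and write $H_t=H^*+tH^W$. M\"obius inversion gives
\[
 \ur_t(X)=\sum_{m\geq1}(-1)^{m-1}(m-1)!\sum_{\{X_1,\ldots,X_m\}}\prod_{l=1}^m\e^{-H_t(X_l)}.
\]
By Lemma~\ref{lem:cstab}, each product has modulus at most $\e^n$. There are at most $2^nn!$ ordered partitions, so $|\ur_t(X)|\leq(2\e)^nn!$. Moreover $\ur_t(X)=0$ unless $\diam X\leq4Rn$. Therefore
\[
 |b_n(t)|\leq(2\e)^n(8Rn)^{dn}\leq N^{a_0n}\qquad(|t|\leq K).
\]
We combine this with \eqref{eq:real}, Lemma~\ref{lem:two} and \eqref{eq:K}, and obtain
\begin{equation}\label{eq:high}
 |b_n(t)|\leq\bigl(M(KN)^\sigma N^{a_0\omega_K}\bigr)^n\leq N^{(\sigma+\varepsilon)n}\qquad(|t|\leq1).
\end{equation}

Next, $\ur_t(X)$ depends on $t$ only if two points of $X$ are within distance $4\eta$. Hence $b_1$ is constant, and for $n\geq2$,
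\begin{equation}\label{eq:low}
 |b_n(t)-b_n(0)|\leq2(2\e)^nn^2(8\eta)^d(8Rn)^{d(n-2)}\leq\eta N^{a_0n}.
\end{equation}
Use \eqref{eq:low} for $n<n_0$ and \eqref{eq:high} for $n\geq n_0$. The quantity in the lemma is then at most
\[
 n_0\,\eta\,N^{a_0(n_0+1)}+2N^{a_0}\sum_{n\geq n_0}(2N^{-\varepsilon})^n=O(N^{-a_0}).\qedhere
\]
\end{proof}

We now pass to a finite system. Let $\Lambda$ be the cubic torus whose side is the smallest multiple of $R_0$ exceeding $20KNR$. Then $|\Lambda|\leq N^{a_0}$. The potentials $V^*$ and $W$ have range at most $4R$, so they are naturally defined on $\Lambda$. A configuration of at most $KN$ points on which $\ur_t$ does not vanish lifts isometrically to $\R^d$. Thus the Mayer coefficients of the torus equal $b_n(t)$ for $n\leq KN$.

Let $\mathsf E_z$ be the grand-canonical expectation on $\Lambda$ for the interaction $V^*$, and define
\[
 G(z):=\frac1{N!}\,\mathsf E_z\bigl[(H^W)^N\bigr]=\frac1{N!\,\Xi_\Lambda(z)}\int_{X\subset\Lambda}z^{\#X}\e^{-H^*(X)}H^W(X)^N\,\dd X.
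\]

\begin{lemma}\label{lem:upper}
$G(z_0)\leq2\e+1$.
\end{lemma}

\begin{proof}
We first prove a crude bound on a disk whose radius does not depend on $N$. Divide $\Lambda$ into cubes of side $R_0$. The Boltzmann factor of $V^*$ factorizes over the connected components of occupied cubes. Thus $\Xi_\Lambda(z)$ is a polymer partition function with connected polymers and weights
\[
 |\zeta(A)|\leq\bigl(\exp(|z|R_0^d)-1\bigr)^{\#A}.
\]
For a fixed configuration $X$, the same holds for $\int z^{\#Y}\e^{H^*(X)-H^*(X\cup Y)}\,\dd Y$. The two sets of weights differ only for polymers that touch a cube occupied by $X$.

By Lemma~\ref{lem:KP}, for small $|z|$ we have $\Xi_\Lambda(z)\neq0$, and the ratio of the two partition functions has modulus at most $\e^{C\#X}$. Hence there is $r_0>0$, independent of $N$, such that all correlation functions
\[
 \rho(X;z)=\frac{z^{\#X}}{\Xi_\Lambda(z)}\int z^{\#Y}\e^{-H^*(X\cup Y)}\,\dd Y
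\]
have modulus at most $1$ for $|z|\leq r_0$. Expanding the power gives
\[
 \mathsf E_z\bigl[(H^W)^N\bigr]=\int\rho(X;z)\sum_{Y_1\cup\cdots\cup Y_N=X}W(Y_1)\cdots W(Y_N)\,\dd X.
\]
Only configurations with $\#X\leq kN$ contribute, and $W\leq1$. Therefore $G$ is analytic and
\begin{equation}\label{eq:crude}
 |G(z)|\leq\e\,(kN|\Lambda|)^{kN}\leq N^{a_1N}\qquad(|z|\leq r_0).
\end{equation}

Write $G(z)=\sum_nG_nz^n$, and let $\Xi_\Lambda(z,t)$ be the partition function of $V^*+tW$, viewed as a formal power series in $z$. Then $(-1)^NG_n$ is the coefficient of $z^nt^N$ in $\Xi_\Lambda(z,t)/\Xi_\Lambda(z,0)$. Up to order $z^{KN}$, this ratio agrees with
\[
 \exp\Bigl(|\Lambda|\sum_{n\leq KN}\bigl(b_n(t)-b_n(0)\bigr)z^n\Bigr).
\]
By Lemma~\ref{lem:complex}, the latter function has modulus at most $\e$ for $|z|\leq2z_0$ and $|t|\leq1$. Cauchy's inequality gives $|G_n|\leq\e\,(2z_0)^{-n}$ for $n\leq KN$. For larger $n$ we use \eqref{eq:crude} and $z_0/r_0\leq N^{-\varepsilon}/2$. In view of \eqref{eq:K},
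\[
 G(z_0)\leq2\e+N^{a_1N}\sum_{n>KN}(z_0/r_0)^n\leq2\e+1.\qedhere
\]
\end{proof}

At the positive activity $z_0$, on the other hand, $G$ is a moment of a non-negative random variable, so any single event gives a lower bound.

\begin{lemma}\label{lem:lower}
$G(z_0)\geq\bigl(cN^\varepsilon(\log N)^{-k}\bigr)^N$.
\end{lemma}

\begin{proof}
Let $Q\subset\Lambda$ be a ball of radius $R_0+1$, and let $\mathcal A$ be a set of configurations in the concentric unit ball. Such configurations do not interact with the complement of $Q$. Since $V^*\geq0$, the conditional partition function in $Q$ is at most $\e^{|Q|}$. Hence
\begin{equation}\label{eq:insert}
 \mathsf P_{z_0}\bigl(X\cap Q\in\mathcal A\bigm|X\setminus Q\bigr)\geq c\int_{\mathcal A}z_0^{\#Y}\e^{-H^*(Y)}\,\dd Y.
\end{equation}
In particular $Q$ is occupied with conditional probability at least $cz_0$.

The shell $\{\frac94R\leq|y|\leq\frac{11}4R\}$ contains at least $cR^d$ disjoint balls of this size. The number of occupied ones dominates a binomial random variable whose mean is of order $z_0R^d=N^{1+\varepsilon}$. So with probability at least $1/2$, the shell contains at least $cN^{1+\varepsilon}$ particles.

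Now let $Q$ be centered at the origin, and let $s=\lfloor\lambda/\log N\rfloor$. Take two balls of radius $\eta/4$ whose centers are at distance $5\eta/2$ and symmetric about the origin. Let $\mathcal A$ consist of the configurations with $s$ points in each of these balls and no other points. The potential $V^1$ vanishes on their subsets, so
\[
 H^*(Y)\leq C(2s)^p+\lambda^{p-k}(2s)^k\leq CN\qquad(Y\in\mathcal A).
\]
The right-hand side of \eqref{eq:insert} is therefore at least
\[
 c\,\e^{-CN}(cz_0\eta^d)^{2s}/s!^2\geq\e^{-CN}N^{-Cs}\geq\e^{-C'N}.
\]

Suppose both events occur. There are at least $cs^{k-1}$ sets of $k-1$ points in $Q$ that meet both small balls, and each has diameter in $[2\eta,3\eta]$. Together with any particle of the shell, such a set has diameter in $[2R,3R]$. Thus, with probability at least $\frac12\e^{-C'N}$,
\[
 H^W\geq\frac{\lambda^{1-k}}{\log N}\cdot cs^{k-1}\cdot cN^{1+\varepsilon}\geq cN^{1+\varepsilon}(\log N)^{-k}.
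\]
The lemma follows from $N!\leq N^N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nowhere}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} contradict each other for large $N$. Hence $\mathcal V_{\sigma,M}$ has no interior point.
\end{proof}

\appendix

\section{Polymer gases and power series}\label{app}

Polymers are finite non-empty subsets of $\Z^d$ or of a discrete torus. Two polymers \emph{touch} if a cell of one touches a cell of the other. Given complex weights $\zeta(A)$, the partition function is the sum of $\prod_l\zeta(A_l)$ over collections of pairwise non-touching polymers. Let $\phi^{\mathsf T}(A_1,\ldots,A_m)$ be the sum, over connected graphs on $\{1,\ldots,m\}$, of the product of $-\ind\{A_l\text{ touches }A_{l'}\}$ over the edges $\{l,l'\}$. We use the Koteck\'y-Preiss criterion in the following form \cite{KP,ueltschi}.

\begin{lemma}\label{lem:KP}
Suppose that $\sum_{A\ni i}|\zeta(A)|\e^{\#A}\leq3^{-d}$ for every cell $i$. Then for every $i$,
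\[
 \sum_{m\geq1}\frac1{m!}\sum_{\substack{A_1,\ldots,A_m\\ i\in A_1\cup\cdots\cup A_m}}\bigl|\phi^{\mathsf T}(A_1,\ldots,A_m)\,\zeta(A_1)\cdots\zeta(A_m)\bigr|\leq1.
\]
In finite volume the partition function is the exponential of the same series, without absolute values and without the condition on $i$.
\end{lemma}

The next lemma is a case of the two-constants theorem.

\begin{lemma}\label{lem:two}
There are numbers $\omega_K>0$, $K\geq2$, that tend to $0$ as $K\to\infty$ and have the following property. Let $F$ be entire and $M_1,M_2\geq1$. If $|F|\leq M_1$ on $[0,1]$ and $|F(t)|\leq M_2$ for $|t|\leq K$, then $|F(t)|\leq M_1M_2^{\omega_K}$ for $|t|\leq1$.
\end{lemma}

\begin{proof}
Let $u$ be the Green function of $\mathbb C\setminus[0,1]$ with pole at infinity, extended by zero to $[0,1]$. Then $u_K=\min_{|t|=K}u(t)$ tends to infinity. The maximum principle on the slit disk gives $\log|F|\leq\log M_1+(u/u_K)\log M_2$. Take $\omega_K=\max_{|t|\leq1}u(t)/u_K$.
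\end{proof}

Finally, the Mayer and virial coefficients have the same order of growth.

\begin{lemma}\label{lem:inv}
Let $\sigma\geq0$. A bound $|b_n|\leq(Mn^\sigma)^n$ holds for some $M$ and all $n$ if and only if a bound of this form holds for $B_n$.
\end{lemma}

\begin{proof}
We have $b_1=B_1=1$, and \eqref{eq:coeff} implies $z=\rho\exp\bigl(\sum_{j\geq2}\frac j{j-1}B_j\rho^{j-1}\bigr)$. Hence the $n$-th term of either sequence is a polynomial in the first $n$ terms of the other. This polynomial is homogeneous of degree $n-1$ if the $j$-th term is given degree $j-1$.

If the first $n$ terms have modulus at most $1$, the polynomial has modulus at most $C^n$ for an absolute constant $C$. Indeed, we may set the later terms to zero and apply the inverse function theorem on a fixed disk. Under the assumed bound, the $j$-th term is at most $(M'n^\sigma)^{j-1}$ in modulus for $2\leq j\leq n$, with $M'$ depending only on $M$ and $\sigma$. The claim follows by homogeneity.
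\end{proof}

\end{document}
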